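\documentclass[12pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=148mm,textheight=220mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\rep}{\mathfrak R}
\newcommand{\Tr}{\mathfrak T}
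\newcommand{\Ur}{\mathfrak U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
We show that a bilinear mapping which sends time-frequency shifts of two Schwartz functions to multiples of time-frequency shifts of its value is a metaplectic time-frequency representation, up to a constant and one fixed shift. Neither continuity nor measurability is assumed, and the shift may depend on the functions. The classification extends to multilinear mappings in arbitrary dimensions.
\end{abstract}

\title[Covariance alone characterizes metaplectic representations]{Covariance Alone Characterizes Metaplectic Time-Frequency Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A time-frequency representation is expected to follow a signal when the signal is moved in phase space. Write $T_xf(t)=f(t-x)$ and $M_\omega f(t)=e^{2\pi i\omega\cdot t}f(t)$, and let
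\[
\rho(\lambda)=T_{x/2}M_\omega T_{x/2},\qquad \lambda=(x,\omega)\in\R^{2d},
\]
be the symmetric time-frequency shift. The same letter $\rho$ will be used in every dimension. The model case is the Wigner distribution
\[
W(f,g)(x,\omega)=\int_{\R^d}f(x+\tfrac t2)\overline{g(x-\tfrac t2)}e^{-2\pi i\omega\cdot t}\,dt ,
\]
for which
\begin{equation}\label{eq:wigner}
W(\rho(\lambda)f,\rho(\mu)g)=\rho\big(\tfrac{\lambda+\mu}2,\J(\lambda-\mu)\big)W(f,g),\qquad
\J=\begin{psmallmatrix}0&I\\-I&0\end{psmallmatrix}.
\end{equation}
The case $\lambda=\mu$ is the classical covariance property, which leads to Cohen's class \cite{Cohen}, \cite[Sec.~4.5]{Gro}. The full identity is far more restrictive. Identities of this type hold for the metaplectic time-frequency representations $\hat\A(f\otimes\bar g)$ of Cordero and Rodino \cite{CR1,CR2}. Here $\A$ is a symplectic matrix, and the metaplectic operator $\hat\A$ is a unitary operator with $\hat\A\rho(\lambda)\hat\A^{-1}=\rho(\A\lambda)$.

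Gr\"ochenig and Shafkulovska \cite[Thm.~1.1]{GS} proved a converse. They consider a non-zero bilinear mapping $\rep:\Sc(\R^d)\times\Sc(\R^d)\to\Sc'(\R^{2d})$ with the \emph{general covariance property}
\begin{equation}\label{eq:cov}
\rep(\rho(\lambda)f,\rho(\mu)g)=c\,\rho(\Phi)\,\rep(f,g),
\end{equation}
and they show that $\rep(f,g)=a\,\hat\A(f\otimes g)$ under the following assumptions:
\begin{enumerate}[(i)]
\item $\rep$ is separately weak*-continuous;
\item $\Phi=\Phi(\lambda,\mu)$ does not depend on $f$ and $g$, and $c$ is a constant;
\item $\Phi$ is measurable.
\end{enumerate}
In \cite[Sec.~5]{GS} they also discuss substitutes for (iii), such as the uniqueness of $\Phi$.

In this paper we remove all three assumptions. We say that $\rep$ is \emph{pointwise covariant} if for every choice of $f,g,\lambda,\mu$ the identity \eqref{eq:cov} holds with some $c\in\C$ and some $\Phi\in\R^{4d}$. Both may depend on $f,g,\lambda,\mu$ in an arbitrary way.

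\begin{theorem}[Main result]\label{thm:main}
A non-zero bilinear mapping $\rep:\Sc(\R^d)\times\Sc(\R^d)\to\Sc'(\R^{2d})$ is pointwise covariant if and only if there exist $a\in\C\setminus\{0\}$, $\nu\in\R^{4d}$, and $\A\in\Sp(4d,\R)$ such that
\[
\rep(f,g)=a\,\rho(\nu)\hat\A(f\otimes g),\qquad f,g\in\Sc(\R^d).
\]
\end{theorem}

Thus the regularity that is assumed in \cite{GS} comes for free, and the constancy of $c$ only serves to exclude the shift $\rho(\nu)$.

\begin{corollary}\label{cor:main}
Let $\rep$ be non-zero, bilinear, and pointwise covariant.
\begin{enumerate}[(a)]
\item $\rep$ maps $\Sc(\R^d)\times\Sc(\R^d)$ continuously into $\Sc(\R^{2d})$, and it satisfies $\norm{\rep(f,g)}_2=|a|\,\norm f_2\norm g_2$.
\item For $f,g\neq0$ the quantities $\Phi$ and $c$ in \eqref{eq:cov} are unique and independent of $f,g$. The function $\Phi$ is linear in $(\lambda,\mu)$, and $c=e^{2\pi i\,\Phi\cdot\J\nu}$.
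\item If $c$ is constant, then $c=1$ and $\rep(f,g)=a\,\hat\A(f\otimes g)$.
\end{enumerate}
\end{corollary}

We obtain Theorem~\ref{thm:main} from a classification in which the number of arguments and all dimensions are free. The arguments may be taken from any \emph{admissible} space in the sense of Definition~\ref{def:adm}, for instance from $\Sc$, from $L^p$ with $1\le p<\infty$, or from Feichtinger's algebra. Pointwise covariance of a multilinear mapping means that $\rep(\rho(\lambda_1)f_1,\dots,\rho(\lambda_r)f_r)$ is always a multiple of some time-frequency shift of $\rep(f_1,\dots,f_r)$.

\begin{theorem}\label{thm:general}
Let $r,m,d_1,\dots,d_r\ge1$, put $n=d_1+\dots+d_r$, and let $X_j$ be an admissible space on $\R^{d_j}$. A non-zero multilinear mapping $\rep:X_1\times\dots\times X_r\to\Sc'(\R^m)$ is pointwise covariant if and only if $m\ge n$ and
\begin{equation}\label{eq:form}
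\rep(f_1,\dots,f_r)=\rho(\nu)\hat\A(f_1\otimes\dots\otimes f_r\otimes u),\qquad f_j\in X_j,
\end{equation}
for some $\nu\in\R^{2m}$, $\A\in\Sp(2m,\R)$, and $0\ne u\in\Sc'(\R^{m-n})$. For $m=n$, the factor $u$ is a non-zero number.
\end{theorem}

The main difficulty is the removal of (i). Automatic continuity of intertwining operators is a classical subject, see Johnson \cite{Joh}, Albrecht and Neumann \cite{AN}, and Laursen \cite{Lau}. The closest result known to us is due to Meisters \cite{Mei89}: every linear mapping of $C_c^\infty(\R)$ into itself that commutes with translations is continuous. It rests on his use of incommensurable translations in \cite{Mei71}. The usual method of the subject shows first that the operator preserves supports, by describing supports in terms of divisibility. With $\Sc'$ as the target this step breaks down, because every tempered distribution is divisible by $e^{2\pi it}-z$ for every $z\in\C$. Indeed, there are discontinuous operators $\Sc(\R)\to\Sc'(\R)$ that commute with all modulations (Section~\ref{sec:final}). We recover the preservation of supports from the interplay of translations and modulations. The passage from there to continuity is a gliding hump argument of the kind used by Peetre \cite{Pee}. For the removal of (ii) we use the principle that locally linearly dependent operators produce operators of small rank, which is familiar from the work of Larson \cite{Lar} and of Bre\v sar and \v Semrl \cite{BS}.

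\begin{remark}
Since $\overline{\rho(x,\omega)g}=\rho(x,-\omega)\bar g$, Theorem~\ref{thm:main} also classifies the sesquilinear pointwise covariant mappings. They are given by $a\,\rho(\nu)\hat\A(f\otimes\bar g)$. If $c$ and $\Phi$ do not depend on $f,g$, then it even suffices that $\rep$ be additive in each argument, see Proposition~\ref{prop:additive}.
\end{remark}

After the preliminaries in Section~\ref{sec:prelim}, the proof has three parts. In Section~\ref{sec:cont} we classify the continuous covariant operators without a measurability assumption. In Section~\ref{sec:auto} we prove that covariant operators are continuous. In Section~\ref{sec:point} we show that pointwise covariance implies covariance and then assemble the proofs of the theorems.

\section{Time-frequency shifts and metaplectic operators}\label{sec:prelim}

We refer to \cite{Fol,Gro} for the background. The pairing $\langle v,\phi\rangle$ between $\Sc'$ and $\Sc$ is bilinear, $\Sc'$ carries the weak*-topology, and $\T$ is the unit circle. On $\Sc$ we use the increasing norms
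\[
\norm\phi_N=\max_{|\beta|\le N}\sup_y\,(1+|y|)^N|\partial^\beta\phi(y)| .
\]
With the symplectic form $[\lambda,\mu]=\lambda\cdot\J\mu$ we have
\begin{equation}\label{eq:ccr}
\rho(\lambda)\rho(\mu)=e^{-\pi i[\lambda,\mu]}\rho(\lambda+\mu)=e^{-2\pi i[\lambda,\mu]}\rho(\mu)\rho(\lambda).
\end{equation}
Metaplectic operators are automorphisms of $\Sc$ and of $\Sc'$. They normalize the group
\[
\G=\{c\,\rho(\nu): c\in\C\setminus\{0\},\ \nu\in\R^{2m}\}
\]
of operators on $\Sc'(\R^m)$. This is a Lie group of real dimension $2m+2$, and its commutators are scalars of modulus one. Its Lie algebra $\mathfrak g$ consists of the operators
\[
D=s+2\pi i\,\omega\cdot y-x\cdot\nabla_y,\qquad s\in\C,\ x,\omega\in\R^m,
\]
with $\exp D=e^s\rho(x,\omega)$. For $D\in\mathfrak g$ and $\gamma\in\G$ the operator $\gamma^{-1}D\gamma-D$ is a scalar.

\begin{definition}\label{def:adm}
A Fr\'echet space $X$ is \emph{admissible} on $\R^n$ if there are continuous inclusions $\Sc(\R^n)\subseteq X\subseteq\Sc'(\R^n)$, the first one with dense range, if $X$ is invariant under all $\rho(\lambda)$, and if for every continuous seminorm $p$ on $X$ there are a continuous seminorm $p'$ and $N\in\N$ with $p(\rho(\lambda)f)\le(1+|\lambda|)^Np'(f)$ for all $\lambda$ and $f$.
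\end{definition}

We need two consequences of the polynomial bound. The series $\sum_{l\ge0}w^l\rho(\lambda)^lf$ converges in $X$ for $|w|<1$. Moreover, if $F\in C^\infty(\T^{k+1})$ and $\alpha_0,\dots,\alpha_k\in\R$, then multiplication by $F(e^{2\pi i\alpha_0x_1},\dots,e^{2\pi i\alpha_kx_1})$ is continuous on $X$, as one sees by expanding $F$ into its Fourier series.

The following facts are standard.

\begin{lemma}\label{lem:standard}
\begin{enumerate}[(a)]
\item If $\Lambda\subseteq\R^{2n}$ is dense and $0\ne\varphi\in\Sc(\R^n)$, then the functions $\rho(\lambda)\varphi$, $\lambda\in\Lambda$, span a dense subspace of every admissible space.
\item If $0\ne f\in L^2(\R^n)$ and $\rho(\lambda)f\in\C f$, then $\lambda=0$.
\item A continuous linear operator $\Sc(\R^n)\to\Sc'(\R^n)$ that commutes with all $\rho(\lambda)$ is a multiple of the inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
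(a) It suffices to consider $\Sc$. A distribution that annihilates these functions has a vanishing short-time Fourier transform and is zero \cite[Sec.~11.2]{Gro}.
(b) The numbers $\langle\rho(l\lambda)f,\bar f\rangle$, $l\in\N$, have modulus $\norm f_2^2$, but they tend to zero if $\lambda\neq0$.
(c) The kernel $K$ of the operator satisfies $(x_j-y_j)K=0$ and $(\partial_{x_j}+\partial_{y_j})K=0$ for all $j$, so it is a multiple of $\delta(x-y)$. See also the end of the proof of \cite[Thm.~1.1]{GS}.
\end{proof}

Let $X$ be admissible on $\R^n$ and let $\Tr:X\to\Sc'(\R^m)$ be linear. We call $\Tr$ \emph{covariant} if $\Tr\rho(\lambda)\in\G\Tr$ for all $\lambda$. It is pointwise covariant if and only if $\Tr\rho(\lambda)f\in\G\Tr f$ for all $\lambda$ and $f$. Indeed, the factor $c=0$ is never needed: if $\Tr\rho(\lambda)f=0$, then a shift by $-\lambda$ shows that $\Tr f=0$. The same remark applies to multilinear mappings.

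Instead of selecting a function $\Phi$, we work with the set of all its possible values,
\[
\Gamma(\Tr)=\{(\lambda,\nu)\in\R^{2n}\times\R^{2m}:\ \Tr\rho(\lambda)=c\,\rho(\nu)\Tr\text{ for some }c\ne0\}.
\]
By \eqref{eq:ccr} this is an additive group. If $\Tr\ne0$, then a comparison of $\Tr\rho(\lambda)\rho(\lambda')$ with $\Tr\rho(\lambda')\rho(\lambda)$ gives, as in \cite[Lem.~4.2]{GS},
\begin{equation}\label{eq:integral}
[\lambda,\lambda']-[\nu,\nu']\in\Z\qquad\text{for all }(\lambda,\nu),(\lambda',\nu')\in\Gamma(\Tr).
\end{equation}

\section{Consequences of continuity}\label{sec:cont}

For a continuous operator the group $\Gamma(\Tr)$ is closed. This observation takes the place of the measurability of $\Phi$.

\begin{proposition}\label{prop:cont}
Let $\Tr:\Sc(\R^n)\to\Sc'(\R^m)$ be non-zero, linear, continuous, and covariant. Then $m\ge n$, and there exist $\nu\in\R^{2m}$, $\A\in\Sp(2m,\R)$, and $0\neq u\in\Sc'(\R^{m-n})$ such that $\Tr f=\rho(\nu)\hat\A(f\otimes u)$ for all $f$.
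\end{proposition}

\begin{proof}
\emph{A linear selection.} The form $\langle\Tr f,\phi\rangle$ is separately continuous on a product of Fr\'echet spaces, hence jointly continuous. Choose $f_0,\phi_0$ with $\langle\Tr f_0,\phi_0\rangle=1$ and set
\[
c(\lambda,\nu)=\langle\rho(-\nu)\Tr\rho(\lambda)f_0,\phi_0\rangle .
\]
This function is continuous and grows at most polynomially. The group $\Gamma=\Gamma(\Tr)$ is the set of solutions of $\rho(-\nu)\Tr\rho(\lambda)=c(\lambda,\nu)\Tr$, so it is closed. Therefore its identity component $\Gamma^0$ is a linear subspace of countable index in $\Gamma$. By covariance, $\Gamma$ projects onto $\R^{2n}$. The projection of $\Gamma^0$ is then a linear subspace of countable index in $\R^{2n}$, and so it is all of $\R^{2n}$. Consequently $\Gamma$ contains the graph of a linear map $L:\R^{2n}\to\R^{2m}$.

By \eqref{eq:integral} and continuity, $[L\lambda,L\lambda']=[\lambda,\lambda']$. Hence $m\geq n$. Completing the image of the standard basis to a symplectic basis of $\R^{2m}$, we obtain $\A\in\Sp(2m,\R)$ with $L(x,\omega)=\A((x,0),(\omega,0))$.

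\emph{The phase.} By \eqref{eq:ccr}, the function $\lambda\mapsto c(\lambda,L\lambda)$ is a homomorphism into $\C\setminus\{0\}$. It is continuous and of polynomial growth, so it equals $e^{2\pi i[\lambda,\mu]}$ for some $\mu\in\R^{2n}$. The operator $\Tr_0=\hat\A^{-1}\Tr\rho(-\mu)$ now satisfies
\[
\Tr_0\rho(\lambda)=(\rho(\lambda)\otimes I)\Tr_0,\qquad\lambda\in\R^{2n}.
\]

\emph{The factor $u$.} For $\psi\in\Sc(\R^{m-n})$ define $\Tr_\psi:\Sc(\R^n)\to\Sc'(\R^n)$ by $\langle\Tr_\psi f,\phi\rangle=\langle\Tr_0f,\phi\otimes\psi\rangle$. Lemma~\ref{lem:standard}(c) shows that $\Tr_\psi f=u(\psi)f$ with a scalar $u(\psi)$, which is linear and continuous in $\psi$. Thus $\Tr_0f=f\otimes u$, and $\Tr f=\hat\A(\rho(\mu)f\otimes u)=\rho(L\mu)\hat\A(f\otimes u)$.
\end{proof}

\section{Analytic consequences of covariance}\label{sec:auto}

In this section we prove that covariance implies continuity. In Section~\ref{sec:point} we will need this under a slightly weaker hypothesis.

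\begin{proposition}\label{prop:auto}
Let $X$ be admissible on $\R^n$ and let $\Tr:X\to\Sc'(\R^m)$ be linear. Assume that
\begin{equation}\label{eq:weak}
\text{for every $\lambda\in\R^{2n}$ there is an integer $N\geq1$ with }\Tr\rho(N\lambda)\in\G\Tr .
\end{equation}
Then $\Tr$ is continuous.
\end{proposition}

Throughout the section, $\Tr\neq0$ satisfies \eqref{eq:weak}, $e_1$ is the first unit vector of $\R^n$, and
\[
k=m+2 .
\]
We may compose $\Tr$ with a metaplectic operator on $\R^m$, since this affects neither the hypothesis nor the conclusion. We first single out finitely many shifts.

\begin{lemma}\label{lem:normal}
After such a composition there exist rationally independent numbers $\alpha_0,\dots,\alpha_k$, vectors $\eta_j\in\R^m$, constants $c_j\ne0$, a number $t\ne0$, and $\gamma=c\,\rho(b,b')\in\G$ such that, for $j=0,\dots,k$,
\[
\Tr M_{\alpha_je_1}=c_jM_{\eta_j}\Tr,\qquad \Tr\,T_{te_1}=\gamma\Tr,\qquad t\alpha_0\in\Z,\qquad b\cdot\eta_j-t\alpha_j\in\Z .
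\]
\end{lemma}

\begin{proof}
Let $\Gamma_1$ be the group of all $(\alpha,\nu)\in\R\times\R^{2m}$ with $((0,\alpha e_1),\nu)\in\Gamma(\Tr)$. By \eqref{eq:weak}, uncountably many $\alpha$ occur. Let $V$ be the real span of the $\nu$ that occur, and choose a basis $\nu_1,\dots,\nu_s$ of $V$ among them. By \eqref{eq:integral}, the map $(\alpha,\nu)\mapsto([\nu,\nu_i])_{i\le s}$ is a homomorphism from $\Gamma_1$ to $\Z^s$. Its kernel has countable index, so uncountably many $\alpha$ occur in the kernel, and we can select rationally independent $\alpha_0,\dots,\alpha_k$ among them. The corresponding vectors $\nu$ lie in $V$ and are symplectically orthogonal to $V$. They span an isotropic subspace, which a suitable symplectic matrix maps into $\{0\}\times\R^m$. This gives the first relation. Now apply \eqref{eq:weak} to $\lambda=(e_1/\alpha_0,0)$ and put $t=N/\alpha_0$. The last relation is \eqref{eq:integral}.
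\end{proof}

We fix these data and define $\sigma:\R^n\to(\C\setminus\{0\})^{k+1}$ and $\theta:\R^m\to\T^{k+1}$ by
\[
\sigma_j(x)=c_j^{-1}e^{2\pi i\alpha_jx_1},\qquad\theta_j(y)=e^{2\pi i\eta_j\cdot y},\qquad j=0,\dots,k .
\]
Products and quotients of $(k+1)$-tuples are taken coordinatewise. For every Laurent polynomial $p$ in $k+1$ variables we have
\begin{equation}\label{eq:laurent}
\Tr\big(p(\sigma)f\big)=p(\theta)\,\Tr f,\qquad f\in X.
\end{equation}

A distribution can be divisible by a function that has zeros on its support. The next lemma shows that this cannot happen uniformly for an open set of parameters, provided that the zeros can be removed by a small change of the parameter.

\begin{lemma}\label{lem:division}
Let $q\geq0$ be a smooth function on $\T^{k+1}$ whose zeros $\zeta$ satisfy $\zeta_2=\dots=\zeta_k=1$, and put $P_z(y)=q(\theta(y)/z)^m$ for $z\in\T^{k+1}$. Let $v\in\Sc'(\R^m)$, let $N\in\N$, and let $O\subseteq\T^{k+1}$ be an open set such that
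\begin{equation}\label{eq:uniform}
|\langle v,\phi\rangle|\le N\norm{P_z\phi}_N,\qquad z\in O,\ \phi\in C_c^\infty(\R^m).
\end{equation}
Then no $P_z$ with $z\in O$ has a zero in $\supp v$.
\end{lemma}

\begin{proof}
Let $z^*\in O$ and $P_{z^*}(y^*)=0$. We show that $v$ vanishes near $y^*$.

If $P_z$ has a zero, then $(z_2,\dots,z_k)$ lies in the range of the smooth map $(\theta_2,\dots,\theta_k):\R^m\to\T^{m+1}$, which is a null set. Hence there is a sequence $z^{(l)}\to z^*$ such that $Q_l=P_{z^{(l)}}$ is strictly positive on $\R^m$. After omitting finitely many terms, we find $\delta>0$ with $z^{(l)}\theta(a)\in O$ for all $l$ and all $a\in\R^m$ with $|a|\le2\delta$. Since $\theta$ is a homomorphism, $P_{z^{(l)}\theta(a)}(y)=Q_l(y-a)$.

Let $\phi$ and $\kappa$ be test functions supported in the ball $B(y^*,\delta)$, with $\kappa\ge0$ and $\kappa(y^*)>0$. The test function
\[
\psi_{l,a}(y)=\phi(y)\,\frac{\kappa(y-a)}{Q_l(y-a)}
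\]
vanishes for $|a|>2\delta$. For $|a|\le 2\delta$, the estimate \eqref{eq:uniform} gives $|\langle v,\psi_{l,a}\rangle|\le N\norm{\phi\,T_a\kappa}_N\le C$, with $C$ independent of $l$ and $a$. Integration over $a$ yields
\[
|\langle v,\phi\rangle|\int_{\R^m}\frac{\kappa(y)}{Q_l(y)}\,dy\le C'\qquad\text{for all }l .
\]
Near $y^*$ we have $P_{z^*}(y)=O(|y-y^*|^m)$, so $\int\kappa/P_{z^*}=\infty$. By Fatou's lemma the integrals above tend to infinity. Therefore $\langle v,\phi\rangle=0$.
\end{proof}

We can now show that $\Tr$ respects periodic supports.

\begin{lemma}\label{lem:local}
Let $E\subseteq\C\setminus\{0\}$ be compact and let $f\in X$ satisfy $\supp f\subseteq\sigma_0^{-1}(E)$. Then $\supp\Tr f\subseteq\theta_0^{-1}(E)$.
\end{lemma}

\begin{proof}
Suppose that $y_0\in\supp\Tr f$ and that $\xi=\theta_0(y_0)\notin E$.

\emph{Spreading the support.} For $|w|<\min(1,|c|^{-1})$ let $f_w=\sum_{l\ge0}w^lT_{lte_1}f\in X$. Since $t\alpha_0\in\Z$, this element is also supported in $\sigma_0^{-1}(E)$. From $(1-wT_{te_1})f_w=f$ we obtain $(1-w\gamma)\Tr f_w=\Tr f$. On $\Sc'$ the operator $1-w\gamma$ is inverted by its Neumann series, because $\langle\rho(lb,lb')v,\phi\rangle$ grows polynomially in $l$ for all $v\in\Sc'$ and $\phi\in\Sc$. Thus, without any continuity of $\Tr$,
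\[
\Tr f_w=\sum_{l\ge0}w^l\gamma^l\,\Tr f .
\]
Let $l\ge0$ and let $B$ be a ball of rational radius centered at $y_0+lb$. There is $\phi\in C_c^\infty(B)$ with $\langle\gamma^l\Tr f,\phi\rangle\ne0$. The power series $w\mapsto\langle\Tr f_w,\phi\rangle$ is then non-trivial and has only countably many zeros. As there are countably many pairs $(l,B)$, we can fix $w$ such that the support of $v=\Tr f_w$ contains all points $y_0+lb$, $l\ge0$.

We have $\theta_j(y_0+lb)=\theta_j(y_0)e^{2\pi ilt\alpha_j}$. Here $t\alpha_0$ is a non-zero integer, so $1,t\alpha_1,\dots,t\alpha_k$ are rationally independent. By Kronecker's theorem,
\begin{equation}\label{eq:dense}
\theta(\supp v)\text{ contains a dense subset of }\{\xi\}\times\T^k .
\end{equation}

\emph{A family of divisors.} Let $s(\tau)=2-\tau-\tau^{-1}$ for $\tau\in\C\setminus\{0\}$. This function vanishes only at $\tau=1$ and maps $\T$ onto $[0,4]$. For $K>0$ consider the Laurent polynomial
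\[
q(\zeta)=\big(Ks(\zeta_0/\xi)-s(\zeta_1)\big)^2+\sum_{j=2}^ks(\zeta_j).
\]
Its restriction to $\T^{k+1}$ satisfies the assumptions of Lemma~\ref{lem:division}, and we define $P_z$ as there. Choose an open arc $I\subseteq\T$ around $1$ with $\xi\overline I\cap E=\emptyset$, and put
\[
\Sigma=\{\zeta:\ \zeta_0\in E,\ |\zeta_j|=|c_j|^{-1}\text{ for }j=1,\dots,k\}.
\]
For $\zeta\in\Sigma$ and $z\in I\times\T^k$, the number $s(\zeta_0/(z_0\xi))$ is bounded away from zero, and the numbers $s(\zeta_j/z_j)$, $j\geq1$, are bounded. We fix $K$ so large that $q(\zeta/z)\ne0$ for all such $\zeta$ and $z$. Afterwards we shrink $I$ so that
\begin{equation}\label{eq:small}
Ks(1/z_0)\le4,\qquad z_0\in I .
\end{equation}

Let $z\in I\times\T^k$. We can write $q(\sigma(x)/z)^m=F(e^{2\pi i\alpha_0x_1},\dots,e^{2\pi i\alpha_kx_1})$, where $F\in C^\infty(\T^{k+1})$ has no zero on the compact set $\{\zeta\in\T^{k+1}:\zeta_0/c_0\in E\}$. Choose $G\in C^\infty(\T^{k+1})$ with $FG=1$ near this set. Multiplying $f_w$ by $G(e^{2\pi i\alpha_0x_1},\dots,e^{2\pi i\alpha_kx_1})$, we obtain $h_z\in X$ with $f_w=q(\sigma/z)^mh_z$. By \eqref{eq:laurent},
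\begin{equation}\label{eq:divisible}
v=P_z\,\Tr h_z,\qquad z\in I\times\T^k .
\end{equation}

\emph{A category argument.} Let $Z_N$ be the set of all $z\in I\times\T^k$ such that $|\langle v,\phi\rangle|\le N\norm{P_z\phi}_N$ for every $\phi\in C_c^\infty(\R^m)$. These sets are relatively closed. By \eqref{eq:divisible} they cover $I\times\T^k$, because each $\Tr h_z$ is tempered. By Baire's theorem, some $Z_N$ contains a non-empty open set $O=O_0\times O'$.

Fix $z_0\in O_0$. By \eqref{eq:small} there is $\zeta_1\in\T$ with $s(\zeta_1)=Ks(1/z_0)$, and then $\zeta^*=(\xi/z_0,\zeta_1,1,\dots,1)$ is a zero of $q$. The set $\zeta^*\cdot(\{z_0\}\times O')$ is a non-empty open subset of $\{\xi\}\times\T^k$. By \eqref{eq:dense} it contains $\theta(y^*)$ for some $y^*\in\supp v$. Now $z^*=\theta(y^*)/\zeta^*$ belongs to $O$, and $P_{z^*}(y^*)=q(\zeta^*)^m=0$. This contradicts Lemma~\ref{lem:division}.
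\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:auto}]
Lemma~\ref{lem:local} applies to every $f$ when $E$ is the circle of radius $|c_0|^{-1}$. Since $\Tr\ne0$, it follows that $|c_0|=1$, so $\sigma_0$ takes its values in $\T$. For a closed arc $J\subseteq\T$ of positive length let
\[
X_J=\{f\in X:\supp f\subseteq\sigma_0^{-1}(J)\}.
\]

\emph{Continuity on one arc.} Choose pairwise disjoint open arcs $U_l$, $l\in\N$, closed arcs $J_l\subseteq U_l$ of positive length, and functions $\kappa_l\in C_c^\infty(U_l)$ that equal $1$ near $J_l$. Let $(p_l)$ be an increasing sequence of seminorms that defines the topology of $X$. Suppose that $\Tr$ is discontinuous on every $X_{J_l}$. Then for each $l$ there is $\phi_l\in\Sc(\R^m)$ such that $f\mapsto\langle\Tr f,\phi_l\rangle$ is discontinuous on $X_{J_l}$, and we find $f_l\in X_{J_l}$ with
\[
p_l(f_l)\le2^{-l},\qquad|\langle\Tr f_l,\phi_l\rangle|>l\,\norm{\kappa_l(\theta_0)\phi_l}_l .
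\]
Let $f=\sum_lf_l\in X$. We apply Lemma~\ref{lem:local} to $f_l$ with $E=J_l$, and to $f-f_l$ with $E=\T\setminus U_l$. This gives $\kappa_l(\theta_0)\Tr f=\Tr f_l$, and therefore
\[
|\langle\Tr f,\kappa_l(\theta_0)\phi_l\rangle|>l\,\norm{\kappa_l(\theta_0)\phi_l}_l\qquad\text{for all }l .
\]
No tempered distribution satisfies these inequalities. Hence $\Tr$ is continuous on some $X_J$.

\emph{Covering the circle.} By \eqref{eq:weak} there are $t'\in\R$ and $\gamma'\in\G$ such that $t'\alpha_0$ is irrational and $\Tr\,T_{t'e_1}=\gamma'\Tr$. Thus $\Tr$ is continuous on each of the spaces $T_{lt'e_1}X_J=X_{J'_l}$, where $J'_l=e^{2\pi ilt'\alpha_0}J$. Finitely many of the arcs $J'_l$ cover $\T$ with their interiors. If $(\psi_l)$ is a smooth partition of unity subordinate to this finite cover, then $\Tr f=\sum_l\Tr(\psi_l(\sigma_0)f)$, and every term is continuous in $f$.
\end{proof}

\section{Consequences of pointwise covariance}\label{sec:point}

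It remains to show that the shift in \eqref{eq:cov} can be chosen independently of the functions. In this section $X$ is admissible on $\R^n$, and $\Tr:X\to\Sc'(\R^m)$ is non-zero, linear, and pointwise covariant. We begin with finite-dimensional subspaces of $X$.

\begin{lemma}\label{lem:rank}
If $D\in\mathfrak g$ and $D\Tr$ has finite rank, then $D\Tr=0$.
\end{lemma}

\begin{proof}
No proper subspace of finite codimension in $X$ is invariant under all $\rho(\lambda)$. Indeed, on a quotient of dimension $N\ge1$, taking determinants in \eqref{eq:ccr} would give $e^{2\pi iN[\lambda,\mu]}=1$ for all $\lambda,\mu$. Since $\ker\Tr$ is invariant, $\Tr$ has infinite rank.

The space $X'=\ker D\Tr$ has finite codimension. Fix $\lambda$. For $f\in X'$ write $\Tr\rho(\lambda)f=\gamma\Tr f$ and $D\gamma=\gamma(D+s)$ with $s\in\C$. Then $D\Tr\rho(\lambda)f=s\,\Tr\rho(\lambda)f$. So every non-zero element of the vector space $V=\Tr\rho(\lambda)X'$ is an eigenvector of $D$, and consequently $D$ acts on $V$ as a single scalar. This scalar is zero, because $V$ has infinite dimension and $DV$ has finite dimension. Hence $X'$ is invariant, and $X'=X$.
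\end{proof}

\begin{lemma}\label{lem:finite}
Let $\Ur:X\to\Sc'(\R^m)$ be linear with $\Ur f\in\G\Tr f$ for every $f\in X$. Then for every finite-dimensional subspace $E\subseteq X$ there is $\gamma\in\G$ such that $\Ur=\gamma\Tr$ on $E$.
\end{lemma}

\begin{proof}
Let $\mathfrak h=\{D\in\mathfrak g:D\Tr=0\}$, and let $\mathfrak c$ be a real linear complement of $\mathfrak h$ in $\mathfrak g$, equipped with a norm. For $D\in\mathfrak h$ we have $(\exp D)\Tr=\Tr$. For $0\ne D\in\mathfrak c$ the rank of $D\Tr$ is infinite by Lemma~\ref{lem:rank}. The rank of an operator $E\to\Sc'$ is lower semicontinuous under pointwise weak*-convergence, since it is detected by determinants of pairings with test functions. By the compactness of the unit sphere of $\mathfrak c$, we may therefore enlarge $E$ so that
\begin{equation}\label{eq:bigrank}
\rank(D\Tr|_E)>2m+2,\qquad 0\ne D\in\mathfrak c .
\end{equation}
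Consider the set
\[
Z=\{\gamma\in\G:\ \rank\big((\Ur-\gamma\Tr)|_E\big)\le m+1\}.
\]

\emph{Dimension count.} Let $\gamma_0\in\G\setminus Z$. There are $\phi_1,\dots,\phi_{m+2}\in\Sc(\R^m)$ such that the linear map
\[
L_\gamma:E\to\C^{m+2},\qquad L_\gamma f=\big(\langle\Ur f-\gamma\Tr f,\phi_j\rangle\big)_{j},
\]
is onto for $\gamma=\gamma_0$. It depends smoothly on $\gamma$, so it is onto for all $\gamma$ in an open neighborhood $U$ of $\gamma_0$. The set $\{(\gamma,f)\in U\times E:L_\gamma f=0\}$ is then a smooth manifold of real dimension $(2m+2)+\dim_\R E-(2m+4)$, and its projection to $E$ is a null set. Countably many such neighborhoods cover $\G\setminus Z$. In view of the hypothesis, almost every $f\in E$ satisfies $\Ur f=\gamma\Tr f$ with some $\gamma\in Z$.

\emph{Countability.} We claim that every $\gamma\in Z$ has a neighborhood $U$ such that $\gamma'\Tr=\gamma\Tr$ for all $\gamma'\in Z\cap U$. The map $(D,D')\mapsto\gamma\exp D\exp D'$ from $\mathfrak c\times\mathfrak h$ to $\G$ is a local diffeomorphism at the origin. If the claim fails, then there are $\gamma_l=\gamma\exp D_l\exp D_l'\in Z$ with $0\ne D_l\to0$ in $\mathfrak c$ and $D_l'\in\mathfrak h$. The operator
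\[
\gamma(\exp D_l-1)\Tr=(\Ur-\gamma\Tr)-(\Ur-\gamma_l\Tr)
\]
has rank at most $2m+2$ on $E$. Along a subsequence, $D_l/|D_l|$ tends to a unit vector $D\in\mathfrak c$, and $|D_l|^{-1}(\exp D_l-1)\Tr$ tends pointwise to $D\Tr$. This contradicts \eqref{eq:bigrank} and proves the claim.

As $\G$ is second countable, there are only countably many different operators $\gamma\Tr$ with $\gamma\in Z$. The corresponding subspaces $E\cap\ker(\Ur-\gamma\Tr)$ cover almost all of $E$, so one of them equals $E$.
\end{proof}

The conclusion of Lemma~\ref{lem:finite} does not pass to the whole space for formal reasons. For example, on the span of the exponentials with rational frequencies there are operators that agree with a translation on every finite-dimensional subspace and are not translations. We exclude such behavior with Proposition~\ref{prop:auto}.

\begin{proposition}\label{prop:point}
Every pointwise covariant linear operator $\Tr:X\to\Sc'(\R^m)$ is covariant and continuous.
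\end{proposition}

\begin{proof}
Fix $f_0\in X$ with $\Tr f_0\ne0$ and fix $0\neq\varphi\in\Sc(\R^n)$. In this proof, $E$ denotes a finite-dimensional subspace of $X$ that contains $f_0$ and $\varphi$.

\emph{A minimal stabilizer.} Let $H_E=\{h\in\G:h\Tr=\Tr\text{ on }E\}$. This group contains no scalar other than $1$, so the homomorphism $c\,\rho(\nu)\mapsto\nu$ is one-to-one on $H_E$. In particular, $H_E$ is abelian. Its image in $\R^{2m}$ is closed: if $c_l\rho(\nu_l)\in H_E$ and $\nu_l\to\nu$, then $c_l\Tr f_0=\rho(-\nu_l)\Tr f_0$ shows that $c_l$ tends to some $c\ne0$, and $c\,\rho(\nu)\in H_E$. The image is therefore isomorphic to $\R^a\times\Z^b$ as a topological group. Choose $E_0$ for which $(a,b)$ is lexicographically minimal, and put $H=H_{E_0}$. For $E\supseteq E_0$, the subgroup $H_E\subseteq H$ has the same $a$ and the same $b$, hence it has finite index in $H$.

It follows that every $\Tr f$ is fixed by a subgroup of finite index in $H$. So there is a unique finite decomposition
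\[
\Tr f=\sum_\chi\Tr_\chi f,\qquad h\,\Tr_\chi f=\chi(h)\Tr_\chi f\quad(h\in H),
\]
where $\chi$ runs through the characters $H\to\T$. Only characters of finite order contribute. By uniqueness, each $\Tr_\chi:X\to\Sc'(\R^m)$ is linear.

\emph{The components satisfy \eqref{eq:weak}.} Fix $\lambda$. By Lemma~\ref{lem:finite} with $\Ur=\Tr\rho(\lambda)$, there is $\gamma\in\G$ with $\Tr\rho(\lambda)=\gamma\Tr$ on $E_0$, and for every $E\supseteq E_0$ there is $h_E\in H$ such that
\begin{equation}\label{eq:hE}
\Tr\rho(\lambda)=\gamma h_E\Tr\quad\text{on }E .
\end{equation}
Define the character $\epsilon$ of $H$ by $h\gamma=\epsilon(h)\gamma h$. Then $\gamma$ maps the $\chi$-eigenspace of $H$ to the $\chi\epsilon$-eigenspace. The non-zero element $\Tr\rho(\lambda)f_0=\gamma\Tr f_0$ of the range of $\Tr$ lies in the $\epsilon$-eigenspace, so $\epsilon^N=1$ for some $N\ge1$. Comparing components in \eqref{eq:hE}, we get
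\[
\Tr_{\chi\epsilon}\,\rho(\lambda)=\chi(h_E)\,\gamma\Tr_\chi\quad\text{on }E .
\]
If $\Tr_\chi\ne0$, then $\chi(h_E)$ has the same value for all $E$ that contain a fixed vector outside $\ker\Tr_\chi$. In any case we obtain $\Tr_{\chi\epsilon}\,\rho(\lambda)\in\T\gamma\Tr_\chi$ on all of $X$. Applying this $N$ times gives $\Tr_\chi\rho(N\lambda)\in\T\gamma^N\Tr_\chi$. By Proposition~\ref{prop:auto}, every $\Tr_\chi$ is continuous.

\emph{Only one component survives.} Let $\chi\ne1$. The set $\Lambda=\{\lambda:\Tr_\chi\rho(\lambda)\in\G\Tr_\chi\}$ is a group that contains non-zero integer multiples of $\lambda$ and of $\sqrt2\lambda$ for every $\lambda$, so it is dense. Since $\varphi\in E_0$, we have $\Tr_\chi\varphi=0$, and thus $\Tr_\chi\rho(\lambda)\varphi=0$ for $\lambda\in\Lambda$. By continuity and Lemma~\ref{lem:standard}(a), $\Tr_\chi=0$. Hence $\Tr=\Tr_1$ is continuous, and $H$ fixes its range. Now \eqref{eq:hE} says that $\Tr\rho(\lambda)=\gamma\Tr$ on $X$.
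\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $\mathbf f=(f_1,\dots,f_r)$ and $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_r)$ with $\lambda_j=(x_j,\omega_j)$, we write $\rho(\boldsymbol\lambda)\mathbf f=(\rho(\lambda_1)f_1,\dots,\rho(\lambda_r)f_r)$. If $\rep$ has the form \eqref{eq:form}, then \eqref{eq:ccr} gives
\begin{equation}\label{eq:converse}
\rep(\rho(\boldsymbol\lambda)\mathbf f)=e^{2\pi i[\Phi,\nu]}\rho(\Phi)\rep(\mathbf f),\qquad
\Phi=\A(x_1,\dots,x_r,0,\omega_1,\dots,\omega_r,0).
\end{equation}
So $\rep$ is pointwise covariant.

Conversely, let $\rep\neq0$ be pointwise covariant. The partial maps, obtained by fixing all arguments but one, are pointwise covariant linear operators. By Proposition~\ref{prop:point} they are covariant and continuous. The right-hand side of \eqref{eq:form} is also separately continuous. By density we may therefore assume that $X_j=\Sc(\R^{d_j})$ for all $j$.

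\emph{A common stabilizer.} By Proposition~\ref{prop:cont}, a non-zero partial map has the form $f\mapsto\rho(\nu')\hat\A'(f\otimes u')$. It is thus one-to-one. Moreover, the stabilizer in $\G$ of its value at $f\ne0$ does not depend on $f$. To see this, note that $\rho(\nu')\hat\A'$ normalizes $\G$, and that by Lemma~\ref{lem:standard}(b) the identity $c\,\rho(\mu)f\otimes\rho(\mu')u'=f\otimes u'$ holds if and only if $\mu=0$ and $c\,\rho(\mu')u'=u'$. We start from a tuple on which $\rep$ does not vanish and exchange one entry at a time. It follows that $\rep(\mathbf f)\ne0$ for all tuples $\mathbf f$ with non-zero entries, and that all these values have the same stabilizer $H\subseteq\G$.

\emph{A common shift.} Fix $\boldsymbol\lambda$. For a tuple $\mathbf f$ with non-zero entries, the set
\[
C(\mathbf f)=\{\gamma\in\G:\rep(\rho(\boldsymbol\lambda)\mathbf f)=\gamma\rep(\mathbf f)\}
\]
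is a left coset of $H$. Suppose that two such tuples $\mathbf f$ and $\mathbf f'$ differ only in the $j$-th entry. We apply Lemma~\ref{lem:finite} to the $j$-th partial maps of $\rep$ and of $\rep\circ\rho(\boldsymbol\lambda)$, with $E=\operatorname{span}\{f_j,f_j'\}$. It shows that $C(\mathbf f)$ and $C(\mathbf f')$ intersect, so they coincide. Hence $C(\mathbf f)$ is independent of $\mathbf f$, and there is $\gamma_{\boldsymbol\lambda}\in\G$ with $\rep\circ\rho(\boldsymbol\lambda)=\gamma_{\boldsymbol\lambda}\rep$.

\emph{Linearization.} The form $\langle\rep(\mathbf f),\phi\rangle$ is separately continuous on a product of Fr\'echet spaces, hence jointly continuous. The kernel theorem \cite[Thm.~51.6]{Tre} provides a continuous linear operator $\Tr:\Sc(\R^n)\to\Sc'(\R^m)$ with $\Tr(f_1\otimes\dots\otimes f_r)=\rep(\mathbf f)$; compare \cite[Lem.~3.1]{GS}. The time-frequency shifts on $\R^n$ are the tensor products $\rho(\lambda_1)\otimes\dots\otimes\rho(\lambda_r)$, and the elementary tensors span a dense subspace. Therefore $\Tr$ is covariant, and Proposition~\ref{prop:cont} yields $m\ge n$ and \eqref{eq:form}.
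\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
The theorem is the case $r=2$, $d_1=d_2=d$, $m=2d$ of Theorem~\ref{thm:general}. Part (a) of the corollary holds because $\rho(\nu)\hat\A$ is unitary and continuous on $\Sc(\R^{2d})$. For $f,g\ne0$ we have $0\ne\rep(f,g)\in L^2$, so $\Phi$ and $c$ are unique by Lemma~\ref{lem:standard}(b). They are given by \eqref{eq:converse}, which proves (b). Finally, $\Phi$ takes every value in $\R^{4d}$, so $e^{2\pi i[\Phi,\nu]}$ is constant only for $\nu=0$. This is (c).
\end{proof}

\section{Final Remarks}\label{sec:final}

\emph{Additive mappings.} If the shift does not depend on the functions, then the commutation relations also determine how $\rep$ treats scalars. The bilinear and the sesquilinear representations then appear in a single statement.

\begin{proposition}\label{prop:additive}
Let $\rep:\Sc(\R^d)\times\Sc(\R^d)\to\Sc'(\R^{2d})$ be non-zero and additive in each argument. Assume that \eqref{eq:cov} holds with arbitrary functions $c=c(\lambda,\mu)$ and $\Phi=\Phi(\lambda,\mu)$. Then $\rep$ is linear or conjugate linear in each argument. Hence $\rep$ has the form given in Theorem~\ref{thm:main}, possibly with $\bar f$ in place of $f$, or $\bar g$ in place of $g$, or both.
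\end{proposition}

\begin{proof}
By symmetry it suffices to treat the first argument. Since $\rep\neq0$, the function $c$ has no zeros, so $\rep(\rho(\lambda)f,g)=\gamma_\lambda\rep(f,g)$ with $\gamma_\lambda\in\G$. Every $z\in\T$ is a commutator $\rho(\lambda)\rho(\mu)\rho(\lambda)^{-1}\rho(\mu)^{-1}$. Therefore
\[
\rep(zf,g)=\gamma_\lambda\gamma_\mu\gamma_\lambda^{-1}\gamma_\mu^{-1}\rep(f,g)=\tau(z)\rep(f,g)
\]
with $\tau(z)\in\T$ independent of $f,g$. Each complex number is a finite sum of elements of $\T$. By additivity, $\rep(zf,g)=\tau(z)\rep(f,g)$ holds for all $z\in\C$ with a unique $\tau(z)\in\C$, and $\tau$ is a unital ring endomorphism of $\C$. If $|z|\le2$, then $z$ is a sum of two elements of $\T$, so $|\tau(z)|\le2$. Thus $\tau$ is continuous, and it is the identity or the complex conjugation.
\end{proof}

\emph{Modulations alone do not suffice.} The translation $T_{te_1}$ in the proof of Lemma~\ref{lem:local} cannot be dispensed with. Let $R$ be the ring of trigonometric polynomials on $\R$ with arbitrary real frequencies, and let $K$ be its field of fractions. Every $h\in K$ is meromorphic and has a distributional boundary value $h(\cdot+i0)$, and the map $h\mapsto h(\cdot+i0)$ is $R$-linear. The $R$-module $\Sc(\R)$ is torsion-free, so it embeds into the vector space $K\otimes_R\Sc(\R)$. The Gaussian $\varphi$ does not belong to the $K$-span of $C_c^\infty(\R)$, because $P\varphi$ never has compact support for $0\ne P\in R$. Choose a $K$-linear functional $\ell$ that vanishes on $C_c^\infty(\R)$ and satisfies $\ell(\varphi)=1$. For $0\ne\psi\in C_c^\infty(\R)$, the formula
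\[
\Tr f=\psi\cdot\ell(f)(\cdot+i0)
\]
defines a linear operator $\Sc(\R)\to\Sc'(\R)$ that commutes with all modulations. It vanishes on a dense subspace and maps $\varphi$ to $\psi$, so it is discontinuous. In contrast, Proposition~\ref{prop:auto} and Lemma~\ref{lem:standard}(c) give a purely algebraic Schur lemma: every linear operator $\Sc(\R^n)\to\Sc'(\R^n)$ that commutes with all translations and all modulations is a multiple of the inclusion.

\emph{Uniqueness.} Corollary~\ref{cor:main}(b) is special to the case $m=n$. If $m>n$ and $u=\delta_0$ in \eqref{eq:form}, then all modulations in the last $m-n$ variables fix $f_1\otimes\dots\otimes f_r\otimes u$. The last zero in \eqref{eq:converse} can then be replaced by any function of $\boldsymbol\lambda$, with a corresponding change of the phase. So a given intertwining function need not be linear, or even measurable. Theorem~\ref{thm:general} shows that a linear one is always available.

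\end{document}
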